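# Order of the topological transition and a pinned critical point in two-dimensional spin-orbit-coupled Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the topological transition of a two-dimensional attractive Fermi gas with Rashba coupling $\lambda$ and Zeeman field $h$, in zero-temperature mean-field theory. For all parameters, the gap equation is strictly concave in $\Delta^2$ on the topological side. Hence there is at most one stable topological superfluid, and that phase contains neither a first-order transition nor a critical end point. For chemical potential $\mu\le-2\lambda^2$ we classify the transition completely: it is of third, second or first order according as one explicit integral is positive, zero or negative. All three cases occur for every such $\mu$. The second-order points are critical end points, pinned to the gap closing although no symmetry requires it. There the spin susceptibility diverges as $|h-h_*|^{-1/2}$. For $\mu\le-3\lambda^2$ we also show that the compressibility diverges and the sound velocity vanishes, while the superfluid density stays above half the total density.

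---

A Zeeman field (ZF) usually destroys $s$-wave pairing through a first-order transition, because the gapless polarized solution of the gap equation is unstable [1]. Rashba spin-orbit coupling (SOC) changes this in two dimensions (2D). Pairing then survives at any ZF, and the superfluid becomes topological when $h^2>\mu^2+\Delta^2$ [2,3].

He and Huang [4] argued from infrared power counting that this transition is of third order, and found cusps in the susceptibilities and the sound velocity. Yang, Jiang and Zhou [5] derived such cusps from a Majorana field theory and showed that they survive fluctuations of a massive amplitude mode. Both works concern a continuous transition with a stiff pairing amplitude. Numerical minimization shows that the transition can also be of first order [6–8]. Thompson, Brand and Zülicke [8] further observed that the end point of the phase-separated region coincides with the topological transition when $\lambda k_{\rm F}/\epsilon_{\rm F}$ is large, but not when it is small. To our knowledge, neither this coincidence nor the singularities at that point have been derived.

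In this paper we treat these questions analytically, in the model and approximation of Refs. [4,8]. We obtain three results.

(i) For all parameters there is at most one locally stable topological solution, and its amplitude stiffness is strictly positive. A critical end point therefore cannot lie inside the topological phase.

(ii) For $\mu\le-2\lambda^2$ and $h>|\mu|$ there is exactly one transition as the binding energy is varied. Its order is three, two or one according to the sign of a single integral $r(\mu,h,\lambda)$. Each case occurs for every such $\mu$, and every critical end point in this region lies at the gap closing.

(iii) At the second-order points the cusp of Ref. [4] in the spin susceptibility becomes a divergence, with exponents $\beta=\gamma=1$ and $\delta=2$. For $\mu\le-3\lambda^2$ the sound velocity vanishes there.

*Model and effective potential —* We set $\hbar=M=1$. The single-particle Hamiltonian is ${\bf p}^2/2-\mu+\lambda\boldsymbol\sigma\cdot{\bf p}-h\sigma_z$ with $\lambda,h>0$. The contact attraction is specified by its binding energy $\epsilon_{\rm B}$ at $\lambda=0$. For a uniform pair potential $\Delta$, write $x=\Delta^2$, $\epsilon=k^2/2$, $\xi=\epsilon-\mu$ and $\eta^2=h^2+\lambda^2k^2$. The quasiparticle energies and the thermodynamic potential are [4]

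$$E^\pm=\Big[\xi^2+x+\eta^2\pm2\sqrt{\xi^2\eta^2+h^2x}\Big]^{1/2},\tag{1}$$

$$\Omega=\int_0^\infty\frac{d\epsilon}{2\pi}\Big(\frac{x}{2\epsilon+\epsilon_{\rm B}}-w+\xi\Big),\qquad w=\frac{E^++E^-}{2}.\tag{2}$$

The ground state minimizes $\Omega$ over $x$. It is topological if ${\cal C}_0=x-x_c<0$, where $x_c=h^2-\mu^2$, and trivial if ${\cal C}_0>0$. We assume $h>|\mu|$, since otherwise there is no topological phase. We call $x=x_c$ the critical surface.

We use the abbreviations

$$g=2\lambda^2,\quad \kappa=g\epsilon,\quad b=\xi^2-h^2,\quad S=x+b+\kappa,\quad y=x+b-\kappa .$$

With $P=E^+E^-$ and $u=w^2-h^2$, Eq. (1) gives

$$P^2=S^2-4\kappa b=y^2+4\kappa x,\qquad u=\tfrac12(S+P).\tag{3}$$

Thus $u$ is the larger root of

$$(u-b)(u-\kappa)=xu,\quad\text{equivalently}\quad (u-x-b)(u-\kappa)=\kappa x.\tag{4}$$

It is the root with $u>\kappa$. It satisfies $u\ge x+b$, that is, $w^2\ge\xi^2+x$.

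Letters $x,h,\mu,\kappa,\epsilon$ in subscripts denote partial derivatives. From Eq. (3), $u_x=u/P$ and $u_{xx}=-2\kappa b/P^3$. The gap equation is $G=0$, where

$$G\equiv4\pi\Omega_x=\int_0^\infty d\epsilon\Big(\frac{2}{2\epsilon+\epsilon_{\rm B}}-\frac{u}{wP}\Big),\tag{5}$$

$$G_x=2\int_0^\infty d\epsilon\,(I_1+I_2),\qquad I_1=\frac{\kappa b}{wP^3},\quad I_2=\frac{u^2}{4w^3P^2}.\tag{6}$$

On a solution, the amplitude stiffness of Ref. [4] is $A=\partial^2\Omega/\partial\Delta^2=xG_x/\pi$. The binding energy enters $G$ only through an additive term $-\ln\epsilon_{\rm B}$.

The function $G$ grows logarithmically at large $x$. It tends to $-\infty$ as $x\to0$, because $P\to|b-\kappa|$ has a zero at the Fermi surface [3,6]. Since $P^2\ge4\kappa x$, Eq. (6) converges on the critical surface and is continuous across it. We define

$$G_c=G(x_c),\qquad r=G_x(x_c).$$

The quantity $r$ depends on $\mu$, $h$ and $\lambda$, but not on $\epsilon_{\rm B}$.

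*Uniqueness of the topological superfluid —* The integrand of Eq. (6) has no definite sign. A definite sign appears, one derivative higher, if $w$ replaces $\epsilon$ as the integration variable. At fixed $w>h$, Eq. (4) is a cubic equation for $\epsilon$:

$$F(\epsilon)\equiv\big[w^2-(\epsilon-\mu)^2\big]\Big(1-\frac{g\epsilon}{u}\Big)=x.\tag{7}$$

A physical root has $u>\kappa$, so it lies between $\epsilon=0$ and the first positive zero of $F$. On this interval $\ln F$ is strictly concave. Put $E_0=(\mu^2+x)^{1/2}$. There are two cases.

- If $w>\max(h,E_0)$, then $F(0)=w^2-\mu^2>x$. There is exactly one physical root, and $\Phi\equiv-F_\epsilon>0$ at that root.
- If $h<w\le E_0$, which requires ${\cal C}_0>0$, then $F(0)\le x$ and $F_\epsilon(0)\le2\mu-gx/{\cal C}_0$. There is no positive root when $2\mu{\cal C}_0\le gx$.

So on the whole topological side, and also for small ${\cal C}_0>0$, $w$ increases with $\epsilon$ from $\max(h,E_0)$ to infinity, and $w_x\,d\epsilon=dw/\Phi$. We cut off Eq. (5) at $\epsilon=\Lambda$, use $w(\Lambda)=\Lambda+O(1)$, and let $\Lambda\to\infty$. This gives

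$$G=\ln\frac{2h}{\epsilon_{\rm B}}-\int_h^\infty dw\Big[\frac{2\,\Theta(w-E_0)}{\Phi}-\frac1w\Big].\tag{8}$$

The integrand is $O(w^{-2})$ at infinity. To examine the lower limit, put $t=g\epsilon/u$. Equation (7) becomes $[w^2-(tu/g-\mu)^2](1-t)=x$, which has the simple root $t=1-x/x_c$ at $u=0$. Therefore

$$\frac1\Phi=\frac{u}{2\xi(1-t)u+g(w^2-\xi^2)}=\frac{u}{gx_c}+O(u^2)\tag{9}$$

is analytic in $w,x,\mu,h$ near $w=h$, including on the critical surface.

For $x<x_c$ the step function equals one, so we can differentiate Eq. (8) with fixed limits. At fixed $w$ we have $\partial_x=-\Phi^{-1}\partial_\epsilon$. Since $F$ is cubic, $\Phi_{\epsilon\epsilon}=-6g/u$. Hence

$$G_{xx}=-2\int_h^\infty dw\,\frac{3\Phi_\epsilon^2+6g\Phi/u}{\Phi^5}<0\qquad(0<x<x_c).\tag{10}$$

A local minimum of $\Omega$ is a point where $G$ passes from negative to positive values. A strictly concave function has at most one such point, and its slope there is positive. The topological solution is therefore unique and has $A>0$. By the implicit function theorem it is analytic in all parameters. This proves (i).

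*Singular term and third-order transition —* Omitting the step function in Eq. (8) defines a function $G_{\rm reg}$ that is analytic across the critical surface. By Eq. (9),

$$G-G_{\rm reg}=\Theta({\cal C}_0)\int_0^{{\cal C}_0}\frac{du}{w\Phi}=\Theta({\cal C}_0)\Big[\frac{{\cal C}_0^2}{4h\lambda^2\Delta^2}+O({\cal C}_0^3)\Big],$$

where the bracket is itself analytic. We obtain

$$G=G_c+r\,{\cal C}_0+\tfrac12K_\pm{\cal C}_0^2+O({\cal C}_0^3),\qquad K_+=K_-+\frac{1}{2h\lambda^2\Delta^2}.\tag{11}$$

The sign $\pm$ is that of ${\cal C}_0$, and Eq. (10) at $x=x_c$ gives $K_-<0$. Integration over $x$ yields

$$\Omega-\Omega_{\rm reg}=\Theta({\cal C}_0)\Big[\frac{{\cal C}_0^3}{48\pi h\lambda^2\Delta^2}+O({\cal C}_0^4)\Big].\tag{12}$$

Up to analytic terms, the leading part is $|E_0-h|^3/(12\pi\upsilon_c^2)$ with $\upsilon_c=\lambda\Delta/h$. This is the familiar singularity of one Majorana cone [5].

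Suppose that $r>0$ and that the ground state crosses the critical surface as a parameter $p$ varies. The singular term shifts $x$ by $O({\cal C}_0^2)$, which changes $\Omega$ only by $O({\cal C}_0^4)$. The first two derivatives of the minimized $\Omega$ are then continuous, and

$$\frac{d^3\Omega}{dp^3}\bigg|_{\rm trivial}-\frac{d^3\Omega}{dp^3}\bigg|_{\rm topological}=-\frac{(dG_c/dp)^3}{8\pi h\lambda^2\Delta^2r^3}.\tag{13}$$

For $p=\ln\epsilon_{\rm B}$ we have $dG_c/dp=-1$, so the order is exactly three.

The same conclusion holds for $p=h$ whenever $\mu\le\lambda^2$. On the critical surface, $S=\epsilon(\epsilon-2\mu+g)>0$ and $y$ do not depend on $h$, while $P$ and $w$ increase with $h$. Thus $u/(wP)=(1+S/P)/(2w)$ decreases, and Eq. (5) gives $dG_c/dh>0$.

If $r<0$, the gapless solution is a local maximum of $\Omega$ and is not realized.

*Order of the transition on the BEC side —* To pass from these local statements to the ground state, we must control $G$ for all $x>x_c$. We show that for $\mu\le-2\lambda^2$,

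$$\frac{\partial}{\partial x}\big(x^2G_x\big)\ge x\int_0^\infty I_2\,d\epsilon>0\qquad(x>x_c).\tag{14}$$

The condition on $\mu$ enters through

$$x+b={\cal C}_0+\epsilon^2+2|\mu|\epsilon\ge\epsilon^2+2\kappa.\tag{15}$$

We treat three contributions to Eq. (6) in turn.

(a) *The term $I_2$.* Differentiation gives

$$-x\,\partial_x\ln I_2=\frac{4x\kappa b}{uP^2}+\frac{3xu}{2w^2P}.\tag{16}$$

For $b\le0$ we have $u\le P$ and $x\le w^2$, so the right side is at most $3/2$. For $b>0$, put $q=\sqrt{\kappa b}/u<1$. Then $P=u(1-q^2)$, and Eq. (4) gives $x=u(1-b/u)(1-\kappa/u)\le u(1-q)^2$. Using $w^2\ge u$, the right side of Eq. (16) is at most

$$\frac{4q^2}{(1+q)^2}+\frac{3(1-q)}{2(1+q)}=\frac{3+5q^2}{2(1+q)^2}\le\frac32 .$$

In both cases $\partial_x(x^2I_2)\ge xI_2/2$.

(b) *The term $I_1$ for $b<0$.* Equation (15) gives $S\le\frac32(x-|b|)$ and $\kappa/S\le\frac13$. Therefore

$$\frac{P^2}{S}=S+\frac{4\kappa|b|}{S}\le\frac32(x-|b|)+\frac43|b|\le\frac32x .$$

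Since $w$ increases with $x$, we get $x\,\partial_x\ln|I_1|\le-3xS/P^2\le-2$. Here $I_1<0$, so $\partial_x(x^2I_1)\ge0$.

(c) *The term $I_1$ for $b>0$.* We first change the integration variable to $b/x$:

$$\int_{b>0}I_1\,d\epsilon=\int_0^\infty H\,d(b/x),\qquad H=\frac{x}{2\xi w}\,\frac{\kappa b}{P^3}.$$

Let ${\cal D}=x\,d/dx$ at fixed $b/x$. Then ${\cal D}\ln\xi=b/(2\xi^2)\le1/2$, and

$$\theta\equiv{\cal D}\ln\kappa=\frac{b}{2\xi\epsilon}=\frac{b}{b+\epsilon^2+x_c}\in(0,1).$$

As a function of $(x,b,\kappa)$, $u$ is homogeneous of degree one and increasing in $\kappa$. Hence ${\cal D}u\le u$ and ${\cal D}\ln w\le1/2$. The factor $\kappa b/P^3$ is homogeneous of degree $-1$, and its logarithmic derivative with respect to $\ln\kappa$ is $1+3\kappa(y-2x)/P^2$. Collecting terms,

$${\cal D}\ln H\ge-1-(1-\theta)\Big[1+\frac{3\kappa(y-2x)}{P^2}\Big].\tag{17}$$

The right side is at least $-2$ provided that

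$$3\kappa(\epsilon^2+x_c)(y-2x)\le bP^2.\tag{18}$$

This is evident for $y\le2x$, so let $y>2x$. Equation (15) gives $\epsilon^2+x_c\le y+x-\kappa$, and hence $\kappa(\epsilon^2+x_c)\le(y+x)^2/4$. Also $b\ge y-x$ and $P\ge y$. Equation (18) now follows from

$$4(y-x)y^2-3(y+x)^2(y-2x)=y\big[(y-2x)^2+5x^2\big]+6x^3>0 .$$

Thus $x^2H$ is nondecreasing in $x$. Adding (a), (b) and (c) proves Eq. (14).

Equations (10) and (14) fix the shape of $\Omega(x)$. Below $x_c$ the function $G_x$ decreases, and above $x_c$ the function $x^2G_x$ increases. Varying $\epsilon_{\rm B}$ only adds a term linear in $x$ to $\Omega$. There are therefore exactly three possibilities.

1. If $r>0$, then $G_x>0$ everywhere and the gap equation has one solution. The only transition occurs at $G_c=0$. It is of third order, by Eq. (13).
2. If $r<0$, then $G_x<0$ on a single interval, which contains $x_c$. The convex hull of $\Omega$ has one straight segment, and this segment covers that interval. The ground state jumps once, from a topological to a trivial superfluid, without closing its gap.
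3. If $r=0$, then $G_x>0$ except at $x_c$. The solution is unique and continuous, but $A$ vanishes at the transition. Equations (10) and (14) give $K_-<0<K_+$. We show below that this transition is of second order.

No other critical end point exists in this region. Indeed, a zero of $G_x$ at $x\ne x_c$ has $G_{xx}\ne0$, so it cannot be a minimum of $\Omega$.

It remains to show that all three cases occur. We fix $\mu\le-2\lambda^2$ and evaluate Eq. (6) at $x=x_c$ in two limits.

First let $h\to|\mu|$, so that $x_c\to0$. The negative part stays bounded, because $y\ge|\mu|\epsilon$ implies

$$\int_{b<0}|I_1|\,d\epsilon\le\frac1h\int_0^\infty\frac{g\,x_c\,\epsilon\,d\epsilon}{(\mu^2\epsilon^2+4gx_c\epsilon)^{3/2}}=\frac{1}{2|\mu|h}.$$

For $b>0$, $I_1$ tends to $\kappa b/[w(b-\kappa)^3]$, which behaves as $1/\epsilon$ at small $\epsilon$. By Fatou's lemma, $r\to+\infty$.

Next let $h\to\infty$. Equation (15) gives $u\ge2\kappa$, and hence $P\ge u/2$. Then $I_2\le(\xi^2+x_c)^{-3/2}$, and for $b>0$ we have $I_1\le4/(wu)\le4/[\xi(\xi^2-\mu^2)]$. The positive part of $r$ is therefore $O(h^{-2})$. In the negative part, the substitution $\epsilon=(gh^2)^{1/3}z$ and Fatou's lemma give

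$$\liminf_{h\to\infty}\;g^{1/3}h^{5/3}\int_{b<0}|I_1|\,d\epsilon\ge\int_0^\infty\frac{z\,dz}{(z^4+4z)^{3/2}}>0 .$$

So $r<0$ for large $h$. By continuity, $r$ vanishes at some $h_*>|\mu|$, and the condition $G_c=0$ then fixes $\epsilon_{\rm B}$. Together with the next section, this proves (ii).

*Critical behavior and sound velocity —* We now vary $h$ through such a point at fixed $\mu$ and $\epsilon_{\rm B}$. Since $r=0$ there, $G_h=dG_c/dh>0$. In Eq. (11) both $G_c$ and $r$ are $O(h-h_*)$, so the term $r\,{\cal C}_0$ is negligible. The spin susceptibility is $\chi_{hh}=-\Omega_{hh}+G_h^2/(4\pi G_x)$, and its first term is finite by Eq. (12). We find

$${\cal C}_0\simeq\pm\Big(\frac{2G_h|h-h_*|}{|K_\pm|}\Big)^{1/2},\qquad \chi_{hh}\simeq\frac{G_h^{3/2}}{4\pi\sqrt{2|K_\pm|\,|h-h_*|}},\tag{19}$$

with the upper sign for $h<h_*$. The spin polarization is continuous and its derivative diverges. The transition is thus of second order, with $\delta=2$.

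On the third-order side, $\chi_{hh}\propto1/r$ at the transition, so $\gamma=1$. On the first-order side, the Maxwell construction for Eq. (11) scales with $|r|$. The jump of $x$ is proportional to $|r|$, so $\beta=1$.

These exponents are known from the marginal quantum critical points of Imada and co-workers [9,10] and from the large-$N$ Gross–Neveu model [11]. In those Dirac models [10,11], a symmetry of the order parameter forbids an analytic cubic term. Here no symmetry relates ${\cal C}_0$ to $-{\cal C}_0$, so an analytic cubic term competes with Eq. (12). The inequalities $K_-<0<K_+$ show that the Majorana term wins, and this is what pins the end point.

The Goldstone mode has the hydrodynamic velocity $c_s^2=n_s/\chi_{\mu\mu}$. In the notation of Ref. [4], $n_s=4J$ and $\chi_{\mu\mu}=4(R+B^2/A)$. We need to bound $n_s$ and to show that $\chi_{\mu\mu}$ diverges.

Put $E^2=\xi^2+x$ and $\zeta^2=\kappa\xi^2+h^2E^2$. Summing the expression for $J$ in Ref. [4] over the two branches gives

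$$n-n_s=\lambda^2\int_0^\infty\frac{d\epsilon}{2\pi}\,\frac{1}{2wP}\Big[2w^2-E^2-\frac{w^2\kappa\xi^2+h^2E^4+\kappa h^2x}{\zeta^2}\Big].$$

Equation (4) gives $(w^2-E^2)(w^2-\eta^2)=\kappa x$ and $\zeta^2=w^2(E^2+\eta^2-w^2)$. The bracket therefore equals $(w^2-E^2)(1+h^2/w^2)$. Since $w_h=h(w^2-E^2)/(wP)\ge0$,

$$n-n_s=\frac{\lambda^2}{2h}\int_0^\infty\frac{d\epsilon}{2\pi}\Big(1+\frac{h^2}{w^2}\Big)w_h .\tag{20}$$

Now $w\ge h$, and $\int w_h\,d\epsilon/2\pi$ is the spin polarization, which cannot exceed $n$. Hence $1-\lambda^2/h\le n_s/n\le1$ for all parameters. This turns the large-field limit $n_s\to n$ of Ref. [4] into a bound valid at any field. At our second-order points $h>2\lambda^2$, so $n_s>n/2$.

The compressibility $\chi_{\mu\mu}=-\Omega_{\mu\mu}+G_\mu^2/(4\pi G_x)$ diverges if $G_\mu\ne0$. We verify this for $\mu\le-3\lambda^2$. Acting on $w_x$, we have $\partial_\mu=-d/d\epsilon+g\,\partial_\kappa$. On the critical surface, $w_x\to1/(4h)$ as $\epsilon\to0$ and $gy=\kappa(\xi+|\mu|-g)$. Using $u_\kappa=(u-b)/P$ and $u_{x\kappa}=by/P^3$, we obtain

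$$-G_\mu=\frac1{2h}+\int_0^\infty d\epsilon\,\Big[(\xi+|\mu|-g)I_1-2g\Big(1-\frac bu\Big)I_2\Big].$$

Put $L=h+|\mu|$ and $s=g/L$. Subtracting $(L-g)r/2=0$ gives

$$-G_\mu=\frac1{2h}+\int_0^\infty(\xi-h)I_1\,d\epsilon-\int_0^\infty\frac{Y}{4w^3}\,d\epsilon,\qquad Y=\frac{L+g-2gb/u}{(1-\kappa b/u^2)^2}.\tag{21}$$

The first integral is positive. We bound $Y$ in the two ranges of $b$.

For $b>0$, put $v=b/u<1$. Since $\kappa/u\le g/(\xi+|\mu|)\le s$,

$$Y\le\frac{L(1+s-2sv)}{(1-sv)^2}\le\frac{L}{1-s},$$

where we used $(1+s-2sv)(1-s)=(1-sv)^2-s^2(1-v)^2$.

For $b<0$, put $\varrho=\kappa|b|/u^2$. Then $g|b|/u=(\varrho g|b|/\epsilon)^{1/2}$ and $\sqrt\varrho/(1+\varrho)^2<1/3$, so

$$Y\le\frac{L}{1-s}+\frac23\Big(\frac{g|b|}{\epsilon}\Big)^{1/2},\qquad |b|\le2h(h-|\mu|-\epsilon).$$

Finally, $w\ge E\ge h$ and $\int_0^\infty E^{-3}d\epsilon=1/(hL)$. Therefore

$$-hG_\mu\ge\frac12-\frac1{4(1-s)}-\frac{\pi}{12}\sqrt{\frac{2g}{h}}\Big(1-\frac{|\mu|}{h}\Big)\ge\frac18-\frac{\pi}{27}>0 .\tag{22}$$

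The last step uses $g\le2|\mu|/3$. This implies $s\le1/3$ and $\sqrt{2g/h}\,(1-|\mu|/h)\le4/9$.

Thus $\chi_{\mu\mu}$ diverges together with $\chi_{hh}$. Repeating the steps leading to Eq. (19) at fixed $h$ gives $|n-n_*|\propto|\mu-\mu_*|^{1/2}$. The sound velocity vanishes as

$$c_s\propto|h-h_*|^{1/4}\quad(\text{fixed }\mu),\qquad c_s\propto|n-n_*|^{1/2}\quad(\text{fixed }h).\tag{23}$$

This completes (iii).

*Indication for trapped gases and other regimes —* In the local-density approximation, the three cases can be distinguished by the density profile. At the boundary of the topological region it has a step for $r<0$, a square-root singularity for $r=0$, and only a kink in its slope for $r>0$.

Three questions remain open. We have not shown that $h_*$ is unique for given $\mu$ and $\lambda$. For $\mu>-2\lambda^2$, result (i) and Eqs. (11)–(13) still hold, but we have not proved Eq. (14); the numerical results of Ref. [8] show that an end point can leave the critical surface, and by (i) it can move only into the trivial phase. Finally, all our results are for uniform pairing in mean-field theory. The argument of Ref. [5] for robustness against fluctuations requires a massive amplitude mode, so it does not apply at $r=0$, where fluctuations may change the exponents.
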